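\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\title{Flops between arbitrary log minimal models of log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem*{const}{Construction}
\newtheorem*{divisor}{Divisors and morphisms}
\newtheorem*{model}{Models}
\newtheorem*{logmmp}{Log MMP}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\begin{abstract}
We prove that every crepant birational map between lc pairs with nef log canonical divisors becomes a composition of flops after modifications over its indeterminacy loci. For two log minimal models of an lc pair, these modifications extract only divisors of discrepancy $-1$. This removes the hypothesis on lc centers from a theorem of Hashizume. We also show that extracting divisors is unavoidable: flops do not always connect $\Q$-factorial lc minimal models in any dimension at least three, nor $\Q$-factorial dlt minimal models in any dimension at least six.
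\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\CC$, and log minimal models are those of \cite[Definition 3.50]{km}.

Two log minimal models of an lc pair are isomorphic in codimension one, and it is a basic problem to decompose the map between them into flops. This was done by Kawamata \cite{kawamata} for $\Q$-factorial terminal pairs and by Birkar--Cascini--Hacon--M\textsuperscript{c}Kernan \cite[Corollary 1.1.3]{bchm} for $\Q$-factorial klt pairs with big boundary. For lc pairs, Hashizume \cite[Theorem 1.1]{has} proved that suitable small modifications of the two models are connected by symmetric flops (Definition \ref{defn--flop}), provided that the map is an isomorphism at the generic point of every lc center. Chaudhuri \cite{chaudhuri} obtained an analogue for generalized pairs.

The hypothesis on lc centers holds for two outputs of log MMP started from the same pair. It fails for log minimal models in general, even for log smooth ones. In this paper we study what happens without it. Our first result assumes nothing about lc centers, and it allows the map to contract or extract divisors.

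\begin{thm}\label{thm--main}
Let $(X,\Delta)$ and $(X',\Delta')$ be lc pairs, projective over a quasi-projective variety $Z$, whose log canonical divisors are nef over $Z$. Let $\phi\colon X\dashrightarrow X'$ be a crepant birational map over $Z$.

Then there are projective birational morphisms $f\colon \overline{X}\to X$ and $f'\colon \overline{X}'\to X'$ from normal varieties with the following properties.
\begin{enumerate}
\item $f$ is an isomorphism over the domain of definition of $\phi$, and $f'$ is an isomorphism over the domain of definition of $\phi^{-1}$.
\item Every $f$-exceptional (resp.~$f'$-exceptional) prime divisor has discrepancy $-1$ or is a divisor on $X'$ (resp.~$X$).
\item Write $K_{\overline{X}}+\overline{\Delta}=f^{*}(K_{X}+\Delta)$. Then $(\overline{X},\overline{\Delta})$ is an lc pair, and $\overline{X}\dashrightarrow\overline{X}'$ is a composition of symmetric flops for $K_{\overline{X}}+\overline{\Delta}$ over $Z$.
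\end{enumerate}
\end{thm}

Thus any two log minimal models of an lc pair are connected by flops after extracting divisors of discrepancy $-1$ centered in the indeterminacy loci. Under the hypotheses of \cite[Theorem 1.1]{has} there are no such divisors. Then $f$ and $f'$ are small, they factor into extremal contractions by \cite[Lemma 3.3]{has}, and Theorem \ref{thm--main} specializes to that theorem.

We prove Theorem \ref{thm--main} by reducing it to Hashizume's theorem. A reduction of this kind is also given by a lemma of Koll\'ar--Xu \cite[Lemma 11]{kx}, which was suggested by Corti--Kaloghiros \cite{ck}. That lemma passes to $\Q$-factorial dlt blow-ups, so in general it extracts divisors even where $\phi$ is an isomorphism. The new point in Theorem \ref{thm--main} is property (1).

For $\Q$-factorial pairs, we can weaken the hypothesis on lc centers and still avoid all modifications. The $\Q$-factorial case of \cite[Theorem 1.1]{has} is the case $B=\Delta$ of the next theorem.

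\begin{thm}\label{thm--noextraction}
In the setting of Theorem \ref{thm--main}, suppose that $X$ and $X'$ are $\Q$-factorial and $\phi$ is small. Suppose that there is an $\R$-divisor $0\leq B\leq \Delta$ such that
\begin{itemize}
\item $\phi$ is an isomorphism at the generic point of every lc center of $(X,B)$, and
\item $K_{X}+B\equiv_{Z}M+N$, where $M$ is movable over $Z$, $N\geq0$ and $\Supp N\subset\Supp\Delta$.
\end{itemize}
Then $\phi$ is a composition of symmetric flops for $K_{X}+\Delta$ over $Z$. In particular, this holds if $X$ is klt, $K_{X}+\Delta$ is big over $Z$, and every prime divisor in its relative augmented base locus is a component of $\Delta$.
\end{thm}

The statement one would most like to have is that $f$ and $f'$ can be chosen small whenever $\phi$ is small, or at least that flops connect any two $\Q$-factorial dlt minimal models. The examples in \cite[Section 4]{has} do not exclude this if non-symmetric flops are allowed, since each of those maps is a flop or is given by a small morphism. We show that both statements are false.

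\begin{thm}\label{thm--counter}
For every $n\geq3$ there are $n$-dimensional projective $\Q$-factorial lc pairs $(X,\Delta)$ and $(X',\Delta')$ and a small birational map $\phi\colon X\dashrightarrow X'$ with $\Delta'=\phi_{*}\Delta$ such that
\begin{itemize}
\item $\Delta$ is reduced, $K_{X}+\Delta\sim0$ and $K_{X'}+\Delta'\sim0$,
\item $(X,\Delta)$ is log smooth and $X'$ has only quotient singularities,
\item $(X',\Delta')$ is dlt if $n\geq6$, and
\item $\phi$ is not a composition of small birational morphisms between normal projective varieties and inverses of such morphisms.
\end{itemize}
\end{thm}

Both pairs are good minimal models of $(X,\Delta)$. The last property rules out a decomposition of $\phi$ into flops of any kind, even after small modifications. The bound $n\geq3$ is optimal, because small birational maps of normal projective surfaces are isomorphisms. We do not know whether both pairs can be taken dlt when $3\leq n\leq5$. Example \ref{exam--big} shows in addition that the condition on the augmented base locus in Theorem \ref{thm--noextraction} cannot be dropped.

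To prove Theorem \ref{thm--counter}, we find a region of the big cone which separates the ample cones of $X$ and $X'$ and contains no ample class of any small model. The region comes from an upper cluster algebra that is not finitely generated. Such algebras were found by Speyer \cite{speyer} and Gross--Hacking--Keel \cite{ghk}, and we use the description in \cite{ghk} of cluster varieties as blow-ups of toric varieties. As in the known examples of lc flopping contractions without flops (see \cite[Section 7]{fujino-remarks}), the failure of finite generation is caused by a non-torsion line bundle.

Section \ref{sec2} contains definitions and the results we quote. Theorems \ref{thm--main} and \ref{thm--noextraction} are proved in Section \ref{sec3}. In Section \ref{sec4} we construct the examples and prove Theorem \ref{thm--counter}.

\section{Preliminaries}\label{sec2}

\begin{divisor}
We identify a prime divisor over a variety with its valuation. A birational map is \emph{small} if it is an isomorphism in codimension one. For a projective morphism $X\to Z$, an $\R$-Cartier divisor is \emph{movable over $Z$} if its class lies in the closed convex cone in $N^{1}(X/Z)_{\R}$ generated by the Cartier divisors whose relative base loci have codimension at least two. We will use the following result of Zariski and Wilson.

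\begin{thm}[{\cite[Theorem 2.3.15]{laz}}]\label{thm--zariski}
A nef and big Cartier divisor on a normal projective variety has a finitely generated section ring if and only if it is semi-ample.
\end{thm}
\end{divisor}

\begin{model}
Boundaries are $\R$-divisors. For singularities of pairs, weak lc models and log canonical models we follow \cite{km}. A log minimal model is \emph{good} if its log canonical divisor is relatively semi-ample. A birational map between pairs projective over $Z$ is \emph{crepant} if the two log canonical divisors have the same pullback to a common resolution. If both are nef over $Z$, a small map which preserves the boundaries is crepant by the negativity lemma.

\begin{defn}[{\cite[Section 2]{has}}]\label{defn--flop}
A contraction $X\to V$ is \emph{extremal} if any two Cartier divisors on $X$ have a non-trivial integral combination which is linearly equivalent to the pullback of a Cartier divisor on $V$. Let $(X,\Delta)$ be an lc pair projective over $Z$. A \emph{flop for $K_{X}+\Delta$ over $Z$} is a diagram $X\to V\leftarrow X^{+}$ of small birational morphisms of normal varieties projective over $Z$ such that $\rho(X/V)=1$, $K_{X}+\Delta\equiv_{V}0$, and some $\R$-Cartier divisor which is anti-ample over $V$ has birational transform on $X^{+}$ ample over $V$. The flop is \emph{symmetric} if both morphisms are extremal.
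\end{defn}

The inverse of a symmetric flop is a symmetric flop.

\begin{thm}[{\cite[Theorem 3.4]{has}}]\label{thm--has}
In the setting of Theorem \ref{thm--main}, suppose that $\phi$ is small and is an isomorphism on an open set $U$ meeting every lc center of $(X,\Delta)$. Then there are small projective birational morphisms from normal varieties to $X$ and $X'$, which are isomorphisms over $U$ and $\phi(U)$, such that the induced map between their sources is a composition of symmetric flops over $Z$.
\end{thm}
\end{model}

\begin{logmmp}
We need three existence results.

\begin{thm}\label{thm--mmp}
Let $(X,\Delta)$ be an lc pair projective over a quasi-projective variety $Z$.
\begin{enumerate}
\item If $(X,\Delta)$ has a weak lc model over $Z$, then some $(K_{X}+\Delta)$-MMP over $Z$ ends with a log minimal model {\rm(\cite[Theorem 1.7]{hh}, \cite[Theorem 2.9]{has})}.
\item If $K_{X}+\Delta$ is pseudo-effective over $Z$ and $\Delta\geq A\geq0$ with $A$ ample over $Z$, then $(X,\Delta)$ has a good minimal model over $Z$ {\rm(\cite[Theorem 1.5]{hh})}.
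\item If $(X,\Delta)$ has a good minimal model over an open subset of $Z$ whose preimage is non-empty and meets every lc center, then it has one over $Z$ {\rm(\cite[Theorem 1.2]{has-mmp}, extending \cite[Theorem 1.1]{hx})}.
\end{enumerate}
\end{thm}

The next lemma is a standard variant of the argument in \cite{kawamata}.

\begin{lem}\label{lem--length}
Let $(X,\Delta)$ and $(X,C)$ be $\Q$-factorial lc pairs projective over a quasi-projective variety $Z$, with $K_{X}+\Delta$ nef over $Z$. For all small $\epsilon>0$, every sequence of $(K_{X}+(1-\epsilon)\Delta+\epsilon C)$-flips over $Z$ consists of symmetric flops for $K_{X}+\Delta$.
\end{lem}

\begin{proof}
By \cite[Theorem 4.7.2]{fujino-book}, we can write $K_{X}+\Delta=\sum r_{i}L_{i}$ with $r_{i}>0$ and $L_{i}$ Cartier and nef over $Z$. Take $\epsilon$ with $2\epsilon\dim X<(1-\epsilon)\min r_{i}$. The first extremal ray is $(K_{X}+C)$-negative, so it is spanned by a curve $\gamma$ with $(K_{X}+C)\cdot\gamma\geq-2\dim X$ (\cite[Section 18]{fujino-fund}). Hence $L_{i}\cdot\gamma=0$ for all $i$. By the contraction theorem, the contraction is extremal and the $L_{i}$ descend to nef Cartier divisors. Since $X$ is $\Q$-factorial, taking birational transforms shows that the flipped contraction is also extremal. The step is a $(K_{X}+C)$-flip, so the argument can be repeated with the same $\epsilon$.
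\end{proof}
\end{logmmp}

\section{Proofs of main results}\label{sec3}

On a variety dominating both $X$ and $X'$, the crepant boundary is usually not effective. We first find such a variety on which the negative part avoids the generic points of the lc centers, without changing the loci where $\phi$ or $\phi^{-1}$ is defined.

\begin{prop}\label{prop--common}
In the setting of Theorem \ref{thm--main}, let $X_{0}$ and $X'_{0}$ be the domains of definition of $\phi$ and $\phi^{-1}$. There are an lc pair $(W,\Gamma)$, projective birational morphisms $p\colon W\to X$ and $p'\colon W\to X'$ resolving $\phi$, and an $\R$-Cartier divisor $F\geq0$ such that
\begin{enumerate}
\item $K_{W}+\Gamma=p^{*}(K_{X}+\Delta)+F=p'^{*}(K_{X'}+\Delta')+F$,
\item $p$ and $p'$ are isomorphisms over $X_{0}$ and $X'_{0}$ respectively, and $\Supp F$ is disjoint from $p^{-1}(X_{0})\cup p'^{-1}(X'_{0})$,
\item a prime divisor $P$ on $W$ which is not a component of $F$ is a divisor on $X$ or $X'$, or satisfies $a(P,X,\Delta)=-1$, and
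\item $\Supp F$ contains the center of no prime divisor $P$ with $a(P,X,\Delta)=-1$.
\end{enumerate}
\end{prop}

\begin{proof}
The normalized graph of $\phi$ contains copies of $X_{0}$ and $X'_{0}$ as open subsets. Let $G_{0}$ be their union, and let $G$ be the normalized blow-up of its complement. Then $G\setminus G_{0}$ is the support of a Cartier divisor $E\geq0$. Let $g\colon Y\to G$ be a resolution, and let $K_{Y}+\Delta_{Y}$ be the pullback of $K_{X}+\Delta$. We choose $g$ so that $\Delta_{Y}$, $g^{*}E$ and the $g$-exceptional divisors together have simple normal crossing support.

We define a boundary $\Gamma_{Y}\geq\Delta_{Y}$ as follows. If a prime divisor is $g$-exceptional or a component of $g^{*}E$, and its coefficient $c$ in $\Delta_{Y}$ is less than one, we give it a coefficient strictly between $\max\{0,c\}$ and $1$. All other coefficients are unchanged. They are non-negative, because a divisor on $G_{0}$ is a divisor on $X$ or $X'$.

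For small $\epsilon>0$, the divisor $\Gamma_{Y}-\epsilon g^{*}E$ is a boundary, and every lc center of $(Y,\Gamma_{Y}-\epsilon g^{*}E)$ meets $g^{-1}(G_{0})$. Over $G_{0}$, the divisor $\Gamma_{Y}-\Delta_{Y}$ is effective and exceptional, so $G_{0}$ is the log canonical model of this pair over $G_{0}$. By Theorem \ref{thm--mmp} (1) and (3), the pair has a good minimal model over $G$, and hence a log canonical model $W$ over $G$. Since $g^{*}E$ is pulled back from $G$, the variety $W$ is also the log canonical model of $(Y,\Gamma_{Y})$ over $G$. In particular $(W,\Gamma)$ is lc, where $\Gamma$ is the pushforward of $\Gamma_{Y}$.

Let $F$ be the pushforward of $\Gamma_{Y}-\Delta_{Y}$. Then (1) holds, and so $F$ is $\R$-Cartier. The morphism $W\to G$ is an isomorphism over $G_{0}$, which gives (2). Property (3) follows from the definition of $\Gamma_{Y}$. Finally, if $a(P,X,\Delta)=-1$, then $-1\leq a(P,W,\Gamma)=-1-\mult_{P}F$. This proves (4).
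\end{proof}

\begin{lem}\label{lem--contract}
Let $p\colon W\to X$ be a projective birational morphism of normal quasi-projective varieties. Let $(W,\Gamma)$ be an lc pair with $K_{W}+\Gamma\sim_{\R,X}F$, where $F\geq0$ is $p$-exceptional. Then there is a birational contraction $W\dashrightarrow\overline{X}$ over $X$, with $\overline{X}$ normal and projective over $X$, which contracts every component of $F$ and is an open immersion on $W\setminus\Supp F$.
\end{lem}

\begin{proof}
Choose an ample $\Q$-divisor $H\geq0$ such that $(W,\Gamma+H)$ is lc. As $p$ is birational, there is $H'\geq0$ with $H'\sim_{\R,X}-H$. Fix $0<\delta<1$ such that $\delta\mult_{P}H'<\mult_{P}F$ for every component $P$ of $F$. By Theorem \ref{thm--mmp} (2), the pair $(W,\Gamma+\delta H)$ has a log canonical model $\overline{X}$ over $X$.

If $0\leq D\sim_{\R,X}F+\delta H$, then $D+\delta H'\geq F$ by the negativity lemma. Hence every such $D$ contains every component of $F$, and these components are contracted by $W\dashrightarrow\overline{X}$.

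Take a common resolution $\alpha\colon Y\to W$ and $\beta\colon Y\to\overline{X}$. We have
$$\alpha^{*}(F+\delta H)\sim_{\R,X}\beta^{*}A+N,$$
where $A$ is ample over $X$ and $N\geq0$ is $\beta$-exceptional. The divisor $N'=\alpha^{*}F-N$ is $\beta$-exceptional and $-N'$ is $\beta$-nef. By the negativity lemma,
$$0\leq N'\leq\alpha^{*}F\qquad\text{and}\qquad \beta^{*}A\sim_{\R,X}\delta\alpha^{*}H+N'.$$
Put $U=W\setminus\Supp F$. The divisor $\beta^{*}A$ is numerically trivial on the fibers of $\alpha$ over $U$, so $W\dashrightarrow\overline{X}$ is a morphism on $U$. Suppose that it contracts a curve in $U$. Then there is a complete curve $\gamma\subset Y$, not contained in $\Supp N'$, which is contracted by $\beta$ but not by $\alpha$. This gives $0=\delta\alpha^{*}H\cdot\gamma+N'\cdot\gamma>0$, which is absurd. So $U\to\overline{X}$ is quasi-finite, and it is an open immersion by Zariski's main theorem.
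\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--main}]
Take $W$ and $F$ from Proposition \ref{prop--common}, and put $U=W\setminus\Supp F$. The complements of $X_{0}$ and $X'_{0}$ have codimension at least two, so $F$ is exceptional over both $X$ and $X'$. Applying Lemma \ref{lem--contract} over $X$ and over $X'$, we obtain $\overline{X}\to X$ and $\overline{X}'\to X'$. Both varieties contain $U$ as an open subset with complement of codimension at least two.

The open set $p^{-1}(X_{0})\subset U$ maps isomorphically onto $X_{0}$, so it is the whole preimage of $X_{0}$ in $\overline{X}$. The same holds for $X'_{0}$, and this gives (1). Proposition \ref{prop--common} (3) gives (2), and it shows that the crepant boundaries on $\overline{X}$ and $\overline{X}'$ are effective. By Proposition \ref{prop--common} (4), every lc center meets $U$. Hence Theorem \ref{thm--has} applies to $\overline{X}\dashrightarrow\overline{X}'$. Replacing $\overline{X}$ and $\overline{X}'$ by the resulting small modifications gives (3). These are isomorphisms over $U$, so (1) and (2) remain true.
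\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--noextraction}]
Replace $B$ by $(1-t)\Delta+t(B-N)$ for a small $t>0$. We still have $0\leq B\leq\Delta$, no new lc center appears, and now $K_{X}+B$ is movable over $Z$. The map $\phi$ identifies the spaces $N^{1}$ and the movable cones of $X$ and $X'$ over $Z$.

Let $A'\geq0$ be a general ample $\R$-divisor on $X'$ with small coefficients, and put $A=\phi_{*}^{-1}A'$. Then $(X',\phi_{*}B+A')$ is lc. Since $\Supp A$ contains no lc center of $(X,B)$, the pair $(X,B+A)$ is also lc. We may assume that the class of $K_{X}+B+A$ lies on no rational hyperplane of $N^{1}(X/Z)_{\R}$. Put
$$\Theta=(1-\epsilon)\Delta+\epsilon(B+A),$$
where $\epsilon>0$ is so small that Lemma \ref{lem--length} applies on both $X$ and $X'$. After excluding countably many $\epsilon$, the class of $K_{X}+\Theta$ lies on no rational hyperplane either. This class is big and movable over $Z$, so any MMP for it on $X$ or $X'$ consists of flips.

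By Theorem \ref{thm--mmp} (1) and (2), some $(K_{X'}+\phi_{*}\Theta)$-MMP over $Z$ ends with a good minimal model $Y'$. Its log canonical divisor is semi-ample over $Z$ and has non-zero degree on every curve in a fiber, so it is ample over $Z$. As $X\dashrightarrow Y'$ is small, $Y'$ is the log canonical model of $(X,\Theta)$ over $Z$. By Theorem \ref{thm--mmp} (1), some $(K_{X}+\Theta)$-MMP over $Z$ ends with a log minimal model $Y$. The morphism $Y\to Y'$ is small and $Y'$ is $\Q$-factorial, so it is an isomorphism. By Lemma \ref{lem--length}, the map $X\dashrightarrow Y\simeq Y'\dashrightarrow X'$ is a composition of symmetric flops.

In the situation of the last assertion we can write $K_{X}+\Delta\equiv_{Z}H+M+N$, with $H$ ample over $Z$ and $M$, $N$ as in the theorem. For small $t>0$, the pair $(X,(1-t)\Delta)$ is klt and $H-t\Delta$ is ample over $Z$. So we can take $B=(1-t)\Delta$.
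\end{proof}

\section{Examples}\label{sec4}

We begin with a simple example over an affine base, in which the log canonical divisors are relatively big.

\begin{exam}\label{exam--big}
Let $Z$ be the affine cone over a smooth quadric surface $Q$ with hyperplane class $H$. Let $C\in|2H|$ be smooth, let $P\in C$ be very general, and let $\Delta_{Z}$ be the cone over $C$. Then $(Z,\Delta_{Z})$ is lc. Let $Y_{1}$ and $Y_{2}$ be the two small resolutions of $Z$. Let $X_{i}\to Y_{i}$ be the blow-up of the closure of the punctured cone over the subscheme $9P\subset C$.

Along this center there are analytic coordinates $(t,u,w)$ on $Y_{i}$ in which the boundary is $uw=0$ and the ideal is $(t^{9},u)$. So $X_{i}$ has only a curve of $A_{8}$-singularities, and in particular it is $\Q$-factorial and klt. The exceptional divisor $E$ is irreducible and $a(E,Z,\Delta_{Z})=0$. With the birational transforms of $\Delta_{Z}$, the $X_{i}$ are lc pairs crepant over $Z$. The map $X_{1}\dashrightarrow X_{2}$ is small, and $E$ is the only divisor contracted to $Z$. We claim that this map is not a composition of small birational morphisms of normal varieties projective over $Z$ and their inverses.

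The class group is $\Z F\oplus\Z E$, where $F$ is the pullback of the ample generator on $Y_{1}$, and $-F$ is that of the ample generator on $Y_{2}$. If $aF-bE$ is ample on some small model, then $b>0$. Indeed, for rational classes with $b\leq0$ the Proj of the section ring is $Y_{1}$, $Y_{2}$ or $Z$. Along a chain as in the claim, the union of the ample cones is connected. It contains $\pm F-\epsilon E$ for small $\epsilon>0$, so $-E$ is ample on some model. Therefore the ring
$$\bigoplus_{m\geq0}H^{0}(X_{1},-mE)=\bigoplus_{m,l\geq0}H^{0}(S,lH-me)$$
is finitely generated, where $S\to Q$ is the blow-up of $9P$ and $e$ is its reduced exceptional curve. So the section ring of the Cartier divisor $L=9H-36e$ is finitely generated as well.

The birational transform $C_{S}\sim2H-9e$ of $C$ satisfies $L\sim H+4C_{S}$ and $L|_{C_{S}}\sim9(H|_{C}-4P)$. The latter class has degree zero and is not torsion. Thus $L$ is nef and big but not semi-ample, contradicting Theorem \ref{thm--zariski}.
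\end{exam}

The rest of this section is devoted to Theorem \ref{thm--counter}.

\begin{const}
Let $K$ be a rational function field in three variables. A \emph{seed} consists of generators $x_{1},x_{2},x_{3}$ of $K$, pairwise coprime integers $p_{1},p_{2},p_{3}\geq2$, called their degrees, and binomials
$$f_{i}=\alpha_{i}x_{j}^{p_{l}}+\beta_{i}x_{l}^{p_{j}},\qquad \{i,j,l\}=\{1,2,3\},\quad j<l,\quad \alpha_{i},\beta_{i}\in\CC^{*}.$$
Let $T$ be the torus with coordinates $x_{1},x_{2},x_{3}$. Put $x'_{i}=f_{i}/x_{i}$, and let $E_{i}$ be the prime divisor $\{f_{i}=0\}$ on the torus with coordinates $x'_{i},x_{j},x_{l}$. Then $\ord_{E_{i}}x_{j}=\delta_{ij}$ for all $i,j$. We attach three objects to the seed:
\begin{itemize}
\item the set $\mathcal{P}$ consisting of $E_{1},E_{2},E_{3}$ and all prime divisors on $T$,
\item the set $\mathcal{V}\simeq\R^{3}$ of valuations of $K$ which are monomial in $x_{1},x_{2},x_{3}$, and
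\item the form $\omega=d\log x_{1}\wedge d\log x_{2}\wedge d\log x_{3}$.
\end{itemize}
We write $e_{1},e_{2},e_{3}$ for the standard basis of $\mathcal{V}$ and put $s=(p_{1},p_{2},p_{3})\in\mathcal{V}$. The primitive vectors of $\Z^{3}$ are the elements of $\mathcal{V}$ with value group $\Z$.

The following is a special case of the invariance under mutation in \cite{bfz} and \cite{ghk}.

\begin{lem}\label{lem--mutation}
Suppose that $p'_{1}=p_{2}p_{3}-p_{1}\geq2$. Then there is a seed with variables $x'_{1},x_{2},x_{3}$, degrees $p'_{1},p_{2},p_{3}$ and first binomial $f_{1}$, which has the same $\mathcal{P}$, $\mathcal{V}$, $s$ and $\pm\omega$.
\end{lem}

\begin{proof}
The new degrees are pairwise coprime, and the claims on $s$ and $\omega$ are immediate. The condition $v(\sum c_{m}x_{1}^{m})=\min v(c_{m}x_{1}^{m})$ for all $c_{m}\in\CC(x_{2},x_{3})$ is unchanged when $x_{1}$ is replaced by $f_{1}/x_{1}$. Hence $\mathcal{V}$ is unchanged.

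For both seeds, the divisors on the torus together with $E_{1}$ are the prime divisors on $\{x_{1}x'_{1}=f_{1}\}\subset\mathbb{A}^{2}\times(\CC^{*})^{2}$. Put $f'_{2}=\beta_{2}x_{1}'^{\,p_{3}}+\alpha_{2}\beta_{1}^{p_{3}}x_{3}^{p'_{1}}$. In the local ring of $E_{2}$ we have, modulo $x_{2}^{2}$,
$$x'_{1}\equiv\beta_{1}x_{3}^{p_{2}}/x_{1}\qquad\text{and}\qquad f'_{2}\equiv\beta_{1}^{p_{3}}x_{3}^{p'_{1}}x_{1}^{-p_{3}}f_{2}.$$
Thus $x'_{1}$, $f'_{2}/x_{2}$ and $x_{3}$ are units, and $f'_{2}$ vanishes on $E_{2}$. In the residue field, $x_{1}$ is algebraic over $\CC(x_{3})$, while $x'_{2}$ and $x_{3}$ are algebraically independent. So $f'_{2}/x_{2}$ and $x_{3}$ are algebraically independent there. It follows that $E_{2}$ is the divisor $\{f'_{2}=0\}$ on the torus with coordinates $x'_{1},f'_{2}/x_{2},x_{3}$. The divisor $E_{3}$ is treated in the same way.
\end{proof}

Start with a seed $(u_{1},u_{2},u_{3})$ of degrees $(d_{1},d_{2},d_{3})=(3,4,5)$ with very general coefficients. Define $d_{m}$ for $m\in\Z$ by $d_{m}+d_{m+3}=d_{m+1}d_{m+2}$. This is the sequence $\dots,116,17,7,3,4,5,17,81,\dots$, which increases in both directions from $d_{1}$. Applying Lemma \ref{lem--mutation} repeatedly, we get seeds $(u_{m},u_{m+1},u_{m+2})$ of degrees $(d_{m},d_{m+1},d_{m+2})$ for all $m\in\Z$. Here $u_{m}u_{m+3}$ is a combination of $u_{m+1}^{d_{m+2}}$ and $u_{m+2}^{d_{m+1}}$ with non-zero coefficients. We call $(u_{5},u_{6},u_{7})$ the \emph{positive seed} and $(u_{-2},u_{-3},u_{-4})$ the \emph{negative seed}. Put
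$$R=\{\theta\in K\mid \ord_{P}\theta\geq0\text{ for all }P\in\mathcal{P}\}.$$
This is a graded subring of the Laurent polynomial ring of each seed, because the $E_{i}$ are invariant under the $\CC^{*}$-action given by the degrees. Since the Laurent polynomial ring is factorial and $\ord_{E_{i}}x_{j}=\delta_{ij}$, we have an isomorphism
\begin{equation}\label{eq--div}
K^{*}/\CC^{*}\overset{\sim}{\longrightarrow}\bigoplus_{P\in\mathcal{P}}\Z P,\qquad \theta\longmapsto\sum(\ord_{P}\theta)P.
\end{equation}
\end{const}

\begin{lem}\label{lem--ring}
The ring $R$ has no non-zero element of negative degree, and it is not finitely generated.
\end{lem}

\begin{proof}
We use the seed $(u_{1},u_{2},u_{3})$. Take a toric resolution of $\PP(3,4,5)$. The equations $u_{i}=f_{i}=0$ define a reduced point $P_{i}$ in the open orbit of the $i$-th coordinate curve. Let $S$ be the blow-up of these three points, with exceptional curves $C_{i}$, and let $D$ be the birational transform of the toric boundary. On functions of degree zero we have $\ord_{E_{i}}=\ord_{C_{i}}$. So the $\CC^{*}$-invariant elements of $\mathcal{P}$ correspond to the prime divisors on $S\setminus D$.

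Let $H$ be the pullback of $\mathcal{O}(60)$, and put $L=H-3C_{1}-4C_{2}-5C_{3}$. Then $L$ has degree zero on every component of $D$, and $L^{2}=60-9-16-25=10$. As $L\cdot H>0$, the divisor $L$ is big. Representing $H$ by $u_{1}^{20}$, we see that $L|_{S\setminus D}$ corresponds to the divisor of $u_{1}^{17}u_{2}^{-4}u_{3}^{-5}$, a monomial of degree $10$. Hence, for all $m\in\Z$,
\begin{equation}\label{eq--veronese}
R_{10m}\simeq H^{0}(S\setminus D,mL)=H^{0}(S,mL).
\end{equation}
To see the equality, suppose that $mL\sim G-G'$, where $G,G'\geq0$ have no common component and $\Supp G'\subset D$. Then $G'^{2}=G\cdot G'\geq0$ and $L\cdot G'=0$, so $G'=0$ by the Hodge index theorem.

Since $L$ is big and $R$ is a domain, \eqref{eq--veronese} gives the first assertion. By \eqref{eq--div}, an irreducible curve $G\not\subset D$ is the divisor of a homogeneous $\theta\in R$, of some degree $m\geq0$. Applying \eqref{eq--veronese} to $\theta^{10}$ gives $10L\cdot G=mL^{2}\geq0$. Thus $L$ is nef.

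The curve $D$ is a cycle of rational curves, and $L|_{D}=H|_{D}-3P_{1}-4P_{2}-5P_{3}$ lies in ${\rm Pic}^{0}(D)\simeq\CC^{*}$. As $P_{1}$ moves in its orbit, this class takes every value. So it is not torsion for very general coefficients, and $L$ is not semi-ample. By Theorem \ref{thm--zariski} and \eqref{eq--veronese}, a Veronese subring of $R$ is not finitely generated. Hence neither is $R$.
\end{proof}

For $v\in\mathcal{V}$ put $b_{m}=v(u_{m})/d_{m}$. These are continuous functions in the coordinates of any seed, and
\begin{equation}\label{eq--tropical}
d_{m}b_{m}+d_{m+3}b_{m+3}=(d_{m}+d_{m+3})\min\{b_{m+1},b_{m+2}\}.
\end{equation}
We define $\Omega=\{v\in\mathcal{V}\mid b_{1}\leq0,\ b_{2}\leq0\}$ and
$$\Omega^{+}=\{v\in\Omega\mid b_{3}>\min\{b_{1},b_{2}\}\},\qquad \Omega^{-}=\{v\in\Omega\mid b_{3}<\min\{b_{1},b_{2}\}\}.$$
By \eqref{eq--tropical}, the last inequality is equivalent to $b_{0}>\min\{b_{1},b_{2}\}$. So the definitions of $\Omega^{+}$ and $\Omega^{-}$ are exchanged by $m\mapsto3-m$.

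\begin{lem}\label{lem--omega}
The following hold.
\begin{enumerate}
\item For $0\neq\theta\in R$, the set $\{v\in\Omega\mid v(\theta)>0\}$ is contained in $\Omega^{+}$ or in $\Omega^{-}$.
\item If $v\in\Omega$ and $v(u_{m})>0$ for some $m\geq3$ (resp.~$m\leq0$), then $v\in\Omega^{+}$ (resp.~$v\in\Omega^{-}$).
\item For the positive seed and for the negative seed, the vectors $e_{1},e_{2},e_{3},-e_{1}$ lie in the interior of $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
In the coordinates of the seed $(u_{1},u_{2},u_{3})$, the set in (1) is convex, since $v(\theta)$ is a minimum of linear functions. So it suffices to show that $v(\theta)\leq0$ when $v\in\Omega$ and $b_{3}=\min\{b_{1},b_{2}\}$. We treat the case $b_{2}=b_{3}\leq b_{1}\leq0$, the other being symmetric. We may assume that $\theta$ is homogeneous, of degree $d\geq0$. Let $k$ be the least exponent of $u_{1}$ in $\theta$. Then $\ord_{E_{1}}\theta\geq k$, so $\theta/u_{1}^{k}\in R$, and $d-kd_{1}\geq0$ by Lemma \ref{lem--ring}. A monomial of $\theta$ with exponent $k$ gives
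$$v(\theta)\leq kd_{1}b_{1}+(d-kd_{1})b_{2}=db_{1}+(d-kd_{1})(b_{2}-b_{1})\leq0.$$

By \eqref{eq--tropical} and induction,
\begin{align*}
b_{m}\leq\min\{b_{m-1},b_{m-2}\}&\ \Longrightarrow\ b_{m}\geq b_{m+1}\geq b_{m+2}\geq\cdots,\\
b_{m}\leq\min\{b_{m+1},b_{m+2}\}&\ \Longrightarrow\ b_{m}\geq b_{m-1}\geq b_{m-2}\geq\cdots.
\end{align*}
The first implication for $m=3$ and the second for $m=0$ give (2). For (3), consider the positive seed. For $v=e_{j}$, formula \eqref{eq--tropical} gives $b_{j+3}=b_{j+2}=0>b_{j+1}$. For $v=-e_{1}$ we have $b_{7}=b_{6}=0>b_{5}$. In all cases $b_{1},b_{2}<0$ by the second implication. The negative seed is treated in the same way with the first implication.
\end{proof}

Next we construct toric compactifications whose boundary divisors lie in $\Omega$. For a fan $\Sigma$, we write $V(\Sigma)$ for the set of primitive generators of its rays.

\begin{lem}\label{lem--fan}
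Identify $\mathcal{V}$ with $\R^{3}$ by the positive or the negative seed. Let $W\subset\Omega\setminus\{-s\}$ be a finite set of primitive vectors. Then there is a smooth projective fan $\Sigma$ such that
\begin{enumerate}
\item $W\cup\{e_{1},e_{2},e_{3}\}\subset V(\Sigma)\subset\Omega\setminus\{-s\}$,
\item no cone of $\Sigma$ contains two of the $e_{j}$,
\item the fan induced by $\Sigma$ on $\R^{3}/\R e_{j}$ contains the rays through $\pm s$ for each $j$, and
\item $V(\Sigma)$ can be colored with three colors so that the generators of each cone have distinct colors.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $e_{1},e_{2},e_{3}\in W$. No element of $W$ is proportional to $s$. The toric variety will be a blow-up of a $\PP^{1}$-bundle over a surface.

\emph{Step 1: the fiber direction.} By Lemma \ref{lem--omega} (3), there is a lattice vector $a_{0}$ such that $\pm a_{0}$ lie in the interior of $\Omega$ and on no plane spanned by two elements of $W\cup\{s\}$. Put $a=s+ka_{0}$, where $k$ is large and divisible by $\det(s,a_{0},w)$ for all $w\in W$. Let $g_{w}$ be the greatest common divisor of the coordinates of $a\wedge w$. It divides $\det(a,a_{0},w)=\det(s,a_{0},w)$, so it is bounded independently of $k$. It also divides $k$, and hence $s\wedge w$. As the degrees are pairwise coprime, $g_{e_{j}}=1$. In particular $a$ is primitive.

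A \emph{meridian} is a rational half-plane bounded by $\R a$. Meridians correspond to rational rays in $\R^{3}/\R a$. The \emph{height} of a lattice vector is the divisibility of its image in $\Z^{3}/\Z a$. For large $k$, the elements $w\in W$ lie on distinct meridians and have heights $g_{w}$.

\emph{Step 2: the meridians through $W$.} On the meridian through $w$, take the minimal smooth subdivision containing $a$, $w$ and $-a$. If the number of its interior rays is even, blow up the cone containing $a$, which adds a ray of height one. All generators other than $\pm a$ and $w$ have the form $(gw+la)/g_{w}$ with $1\leq g\leq g_{w}$ and $0\neq l\in\Z$. Their directions tend uniformly to $\pm a_{0}$ as $k\to\infty$. We fix $k$ so large that they, and $\pm a$, lie in the interior of $\Omega$ and differ from $-s$. The meridian through $e_{j}$ has $e_{j}$ as its only interior ray.

\emph{Step 3: the neighbors of $e_{j}$.} Complete $a,e_{j}$ to a basis $a,e_{j},a'$ of $\Z^{3}$. In $\Z^{3}/\Z e_{j}=\Z a\oplus\Z a'$, choose a smooth complete fan $\Lambda_{j}$ which contains the rays through $\pm a$ and $\pm s$ and has an odd number of rays strictly on each side of $\R a$. Lift each generator $xa+ya'$ to $xa+ya'+q|y|e_{j}$, where $q\gg0$. The lifts give smooth subdivisions of the two meridians through $qe_{j}\pm a'$. Those with $y\neq0$ have directions close to $e_{j}$, so they lie in $\Omega\setminus\{-s\}$. In $\Z^{3}/\Z a$, the two cones spanned by $e_{j}$ and $qe_{j}\pm a'$ are smooth, and for large $q$ they contain no other ray chosen so far.

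\emph{Step 4: the fan.} Extend these six cones and the rays through $W$ to a smooth complete fan in $\Z^{3}/\Z a$. After blowing up other cones, we may assume that every two-dimensional cone apart from these six has a newly added ray, and that the number of rays is even. On each new meridian choose a single interior ray, of height one and close to $a$. Of any two adjacent meridians, one now has a single interior ray. Joining this ray to the cones of the other meridian defines a complete fan $\Sigma$. It arises from the fan of a $\PP^{1}$-bundle over a smooth projective toric surface by blow-ups of invariant curves, so it is smooth and projective.

Property (1) holds by construction. The neighbors of $e_{j}$ are the lifts in Step 3, which gives (2) and (3). For (4), label the meridians alternately $1$ and $2$. On a meridian with label $i$, color the rays from $a$ to $-a$ by $3,i,3,\dots,i,3$. This is possible because the number of interior rays is odd.
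\end{proof}

Apply Lemma \ref{lem--fan} to the negative seed with $W=\emptyset$ to get a fan $\Sigma^{-}$, and put $V^{-}=V(\Sigma^{-})$. Then apply it to the positive seed with $W=V^{-}$ to get $\Sigma^{+}$, and put $V^{+}=V(\Sigma^{+})$. Thus $V^{-}\subset V^{+}\subset\Omega$ as sets of valuations. Let $Y^{\pm}$ be the toric varieties of $\Sigma^{\pm}$.

The ratio of the two monomials of $f_{j}$ is a primitive character orthogonal to $e_{j}$ and $s$. By Lemma \ref{lem--fan} (3), it defines a toric morphism from the divisor of $e_{j}$ to $\PP^{1}$. The equation $f_{j}=0$ singles out a fiber over a point of $\CC^{*}$, which is a smooth curve transversal to the other toric divisors. These three curves are disjoint. Let $X^{\pm}\to Y^{\pm}$ be their blow-up. The exceptional divisors are the $E_{j}$. Hence $X^{\pm}$ is a smooth projective threefold whose set of prime divisors is $\mathcal{P}\cup V^{\pm}$. Writing $D_{v}$ for the divisor of $v$, the sum $\Delta^{\pm}=\sum_{v\in V^{\pm}}D_{v}$ has simple normal crossings and equals $-{\rm div}(\omega)$.

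We now describe the obstruction, allowing $k\geq0$ further variables $z=(z_{1},\dots,z_{k})$. Fix vectors $\epsilon_{v}\in\Z_{\geq0}^{k}$ for $v\in V^{+}$, and define divisorial valuations of $K(z)$ by
$$G_{v}\Bigl(\sum_{I}\theta_{I}z^{I}\Bigr)=\min_{I}\bigl(v(\theta_{I})-\langle\epsilon_{v},I\rangle\bigr).$$
Let $F_{i}$ be the divisor $\{z_{i}=\infty\}$ on $T\times(\PP^{1})^{k}$. We call a normal projective variety with function field $K(z)$ \emph{admissible} if its prime divisors are exactly
\begin{itemize}
\item the prime divisors on $T\times\mathbb{A}^{k}$ and the three divisors $E_{j}\times\mathbb{A}^{k}$, and
\item the $G_{v}$ for $v\in V^{+}$ and the $F_{i}$ for $1\leq i\leq k$.
\end{itemize}
By Lemma \ref{lem--mutation}, this does not depend on the seed. A small birational map from an admissible variety to a normal projective variety makes the latter admissible.

\begin{prop}\label{prop--sign}
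One can attach a sign $+$ or $-$ to every admissible variety so that
\begin{enumerate}
\item if the birational map between two admissible varieties is a morphism, then they have the same sign, and
\item if the natural rational map from an admissible variety to $Y^{+}$ (resp.~$Y^{-}$) is a morphism, then its sign is $+$ (resp.~$-$).
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: two parts of the big cone.} All admissible varieties have the same class group. As in \eqref{eq--div}, it is free with basis $\{G_{v},F_{i}\}$, and the regular functions on the complement of these divisors form the ring $R[z]$. We write real classes as $\xi=\sum\xi_{v}G_{v}+\sum\xi_{i}F_{i}$. Let $\mathcal{B}$ be the interior of the convex cone generated by the effective classes, and put
$$\mathcal{B}^{\pm}=\{\xi\in\mathcal{B}\mid \xi_{v}\leq0\text{ for some }v\in V^{+}\cap\Omega^{\pm}\}.$$
These sets are closed in $\mathcal{B}$.

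Given $\xi\in\mathcal{B}$, choose a rational class in $\mathcal{B}$ all of whose coordinates are smaller. A multiple of it is effective. So there are $m>0$ and $0\neq\Theta\in R[z]$ such that $G_{v}(\Theta)>-m\xi_{v}$ and $\ord_{F_{i}}\Theta>-m\xi_{i}$ for all $v$ and $i$. As $\ord_{F_{i}}\Theta\leq0$, all $\xi_{i}$ are positive. A non-zero coefficient $\theta\in R$ of $\Theta$ satisfies $v(\theta)\geq G_{v}(\Theta)>0$ whenever $\xi_{v}\leq0$. By Lemma \ref{lem--omega} (1), the sets $\mathcal{B}^{+}$ and $\mathcal{B}^{-}$ are disjoint, and a class of $\mathcal{B}$ outside their union has only positive coordinates.

\emph{Step 2: the sign.} Let $X$ be admissible, and let $\mathcal{A}(X)\subset\mathcal{B}$ be the convex cone of classes of ample $\R$-divisors on $X$. Suppose that some class in $\mathcal{A}(X)$ has only positive coordinates. Then so does the class of some ample Cartier divisor. So the complement of all $G_{v}$ and $F_{i}$ is affine, and $R[z]$ is finitely generated. This contradicts Lemma \ref{lem--ring}. Hence $\mathcal{A}(X)\subset\mathcal{B}^{+}\sqcup\mathcal{B}^{-}$. Being connected, $\mathcal{A}(X)$ lies in exactly one of the two sets, and this defines the sign of $X$.

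If $X_{1}\to X_{2}$ is a morphism as in (1), then $\mathcal{A}(X_{2})$ lies in the closure of $\mathcal{A}(X_{1})$ in $\mathcal{B}$. This proves (1).

\emph{Step 3: proof of (2).} Suppose that $X$ maps to $Y^{+}$. Choose an ample toric divisor $A$ on $Y^{+}$, with coefficients $\xi_{v}$, such that $\xi_{e_{1}}=\xi_{e_{2}}=\xi_{e_{3}}=0$. Its polytope
$$\{\mu\mid\langle\mu,v\rangle\geq-\xi_{v}\text{ for all }v\in V(\Sigma^{+})\}$$
lies in the non-negative orthant. By Lemma \ref{lem--fan} (2), the facets of $e_{1}$ and $e_{2}$ are disjoint, so the polytope does not contain the origin. Hence $\xi_{v}<0$ for some $v\in V(\Sigma^{+})$. This $v$ is positive on the polytope, so it is positive on one of $u_{5},u_{6},u_{7}$. Therefore $v\in\Omega^{+}$ by Lemma \ref{lem--omega} (2).

Since $\xi_{e_{j}}=0$, the pullback of $A$ to $X$ is a combination of the divisors $G_{w}$, and the coefficient of $G_{v}$ is $\xi_{v}$. Adding a small ample class, we get an ample class in $\mathcal{B}^{+}$. The proof for $Y^{-}$ is the same.
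\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--counter}]
Put $k=n-3$. Let $V_{0}=V^{+}\setminus V^{-}$ if $n\geq6$, and let $V_{0}=\emptyset$ otherwise. Color $V^{+}$ by $1,2,3$ as in Lemma \ref{lem--fan} (4). If $v\in V_{0}$ has color $i$, let $\epsilon_{v}$ be the $i$-th unit vector of $\Z^{k}$. For $v\in V^{+}\setminus V_{0}$, put $\epsilon_{v}=0$. We use the form
$$\widetilde{\omega}=\omega\wedge\bigwedge_{i=1}^{k}\frac{dz_{i}}{z_{i}(z_{i}-1)}.$$

\emph{Step 1: the pair $(X,\Delta)$.} For $1\leq i\leq k$, let $D_{i}$ be the sum of the divisors $D_{v}\subset X^{+}$ with $v\in V_{0}$ of color $i$. It is smooth or zero. Let $X$ be the fiber product over $X^{+}$ of the $k$ $\PP^{1}$-bundles which compactify the total spaces of the $\mathcal{O}(D_{i})$. Locally, let $t_{i}$ be an equation of $D_{i}$ and $w_{i}$ the corresponding fiber coordinate. Then $z_{i}=w_{i}/t_{i}$ is a global rational function. The preimage of $D_{v}$ is $G_{v}$, and the bundles are trivialized by the $z_{i}$ outside $\Delta^{+}$. So $X$ is admissible. Locally we have
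$$\widetilde{\omega}=\omega\wedge\bigwedge_{i=1}^{k}\frac{t_{i}\,dw_{i}}{w_{i}(w_{i}-t_{i})}.$$
Hence $\Delta=-{\rm div}(\widetilde{\omega})$ is the sum of the $G_{v}$ with $v\notin V_{0}$ and of the divisors $\{w_{i}=0\}$ and $\{w_{i}=t_{i}\}$. At any point, the $t_{i}$ which vanish there define distinct components of $\Delta^{+}$. Therefore $\Delta$ has simple normal crossings.

\emph{Step 2: the pair $(X',\Delta')$.} On $X''=X^{-}\times(\PP^{1})^{k}$, the divisor $\Delta''=-{\rm div}(\widetilde{\omega})$ is the sum of the pullback of $\Delta^{-}$ and of the divisors $\{z_{i}=0\}$ and $\{z_{i}=1\}$. To make $X''$ admissible, we have to extract exactly the $G_{v}$ with $v\in V^{+}\setminus V^{-}$.

Each such $v$ is a toric valuation over $Y^{-}$. So it has discrepancy $-1$ for the log smooth pair $(X^{-},\Delta^{-})$, and it is toroidal for this pair. Thus $G_{v}$ is toroidal for the simple normal crossing divisor $\Delta''+\sum F_{i}$. Successive star subdivisions give a projective toroidal morphism $X'\to X''$ which extracts exactly these divisors. The variety $X'$ is admissible. All cones are simplicial, so $X'$ has quotient singularities and is $\Q$-factorial.

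Since $X$ and $X'$ are admissible, the map $\phi\colon X\dashrightarrow X'$ is small. We have $\Delta':=\phi_{*}\Delta=-{\rm div}(\widetilde{\omega})$ on $X'$. So $K_{X'}+\Delta'\sim0$, and $(X',\Delta')$ is crepant to $(X'',\Delta'')$ and hence lc.

Suppose that $n\geq6$. Then each extracted divisor has its center in some $F_{i}$, so $X'\to X''$ is an isomorphism outside $\bigcup F_{i}$. No stratum of $\Delta''$ is contained in $\bigcup F_{i}$. Hence $(X',\Delta')$ is log smooth at the generic point of every lc center, that is, it is dlt.

\emph{Step 3: conclusion.} The variety $X$ maps to $Y^{+}$ and $X'$ maps to $Y^{-}$, so they have opposite signs by Proposition \ref{prop--sign} (2). If $\phi$ were a composition of small birational morphisms between normal projective varieties and their inverses, then all these varieties would be admissible. They would all have the same sign by Proposition \ref{prop--sign} (1), a contradiction.
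\end{proof}

\end{document}
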